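# Lifetime of a stable equilibrium for stochastic systems interacting via a directed network

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nonlinear stochastic reaction-diffusion system is considered on a directed lattice of $N$ nodes, with or without return links, at parameters for which the homogeneous equilibrium is linearly stable. Simulations have indicated that noise destroys this equilibrium beyond a critical size. We prove that the time needed to leave a small neighbourhood of the equilibrium obeys an Arrhenius law, uniformly in the size and in the noise strength. The barrier is proportional to $\sqrt N\rho^{-2N}$, where $\rho>1$ is the gain per node, and its exact constant is fixed by a nonlinear wave. This determines the critical size to within one node. For two species, $\rho$ follows from a convex minimization in one variable. On layered networks the barrier is set by the depth, and the multiplicity of the Laplacian eigenvalues does not determine it.

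**An equilibrium that passes the linear stability test can be destroyed by very weak noise when the units of a system feed one another along a directed chain. Its resilience is then best measured by how long it survives. We compute this time for the nonlinear dynamics. Each added node raises it to a fixed power smaller than one, so that a single node separates the networks that withstand the noise for a given long period from those that do not.**

## I. Introduction

Resilience is commonly assessed through the eigenvalues of a Jacobian matrix. When this matrix is non-normal, perturbations can grow before they decay [2], and persistent noise can sustain large fluctuations [3]. Directed chains compound the effect from node to node [4,5].

Nicoletti *et al.* [1] studied this mechanism for reaction-diffusion systems on degenerate and quasi-degenerate networks. They solved the linearized moment equations and found a region of parameters where the variance grows along a directed lattice. In simulations, long lattices abandoned the equilibrium. They attributed this to the accumulation of Laplacian eigenvalues, and left open a possible link with convective instability.

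Much is known at the linear level. Exponential amplification along a chain is familiar from noise-sustained structures and spatial Lyapunov exponents [6,7], from vehicle platoons [8,9], and from non-Hermitian lattices [10]. The expectation that the critical length is logarithmic in the noise belongs to this tradition.

Less is known about nonlinear escape. Freidlin–Wentzell theory [11] applies at fixed size and vanishing noise, which excludes the critical size. Renormalized Kramers rates have been derived for reduced two-dimensional non-normal models [12]. The closest recent work is that of Sun and Hu [13], on two counter-propagating chains with nonlinear feedback. They obtain a logarithmic ignition length from a scaling argument, with an offset fitted to simulations. To our knowledge, no lifetime law uniform in the size has been established for the model of [1].

We establish such a law. Let $\tau$ be the first time at which some node deviates from equilibrium by $r$, where $r$ is small but independent of $N$ and of the noise amplitude $\sigma$. In the amplifying regime, under a single-peak condition that we verify for two species,

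$$\log\mathbb E\tau\sim\frac{V_N}{\sigma^2},\qquad V_N=\frac{A_r^2}{c_*}\sqrt N\,\rho^{-2N},\tag{1}$$

as $N\to\infty$, whenever $V_N/\sigma^2\gg\log\log(1/\sigma)$. Once $V_N/\sigma^2$ is of order one or less, $\mathbb E\tau=O(\log(1/\sigma))$. The constants $\rho$ and $c_*$ are explicit, and $A_r$ is the amplitude of a deterministic nonlinear wave.

Section II proves this for any number of species, on both the degenerate and the quasi-degenerate lattice. Section III treats two species and the Brusselator. Section IV turns to other networks, and Section V concludes.

## II. Reaction-diffusion dynamics on a directed lattice

Each node $i=1,\dots,N$ hosts $m$ species, whose deviation from equilibrium is $x_i\in\mathbb R^m$. The dynamics is

$$dx_i=\Big[F(x_i)+D\sum_j\Delta_{ij}x_j\Big]dt+\sigma\,dW_i,\qquad x(0)=0.\tag{2}$$

Here $F$ is of class $C^2$, with $F(0)=0$ and $J=F'(0)$. The matrix $D$ is positive and diagonal, and the $W_i$ are independent standard Brownian motions. If $P_{ij}\ge0$ is the weight of the link $j\to i$, then $\Delta_{ij}=P_{ij}-\delta_{ij}\sum_lP_{il}$. The lattice of [1] has

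$$P_{i,i-1}=p=1-\epsilon,\qquad P_{i,i+1}=\epsilon,\qquad 0\le\epsilon<1/2,$$

and $\epsilon=0$ is the degenerate chain. We write $\|x\|=\max_i|x_i|$ and $\|x\|_v=\max_i|x_i|/v_i$ for positive weights $v$. The lifetime is

$$\tau=\inf\{t:\|x(t)\|\ge r\}.$$

Constants $C,c>0$ never depend on $N$ or $\sigma$.

Let $\mathcal U$ be the closed set of $\Lambda\in\mathbb C$ for which $J+\Lambda D$ has an eigenvalue with nonnegative real part. This is the instability region of [14]. Let $\mathcal S=[-1-2\sqrt{p\epsilon},-1+2\sqrt{p\epsilon}]$. The relation

$$\Lambda=p/z-1+\epsilon z,\qquad 0<|z|<\sqrt{p/\epsilon},$$

defines a conformal coordinate $z(\Lambda)$ on $\mathbb C\setminus\mathcal S$. The circle $|z|=a$ corresponds to an ellipse $\mathcal E_a$ with centre $-1$ and semi-axes $p/a\pm\epsilon a$. It shrinks as $a$ grows.

The spectrum of $\Delta$ lies in $\mathcal S\cup\{0\}$. We assume deterministic stability at all sizes, in the following form.

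**(H1)** $\mathcal U$ does not meet $\mathcal S\cup\{0\}$.

The gain per node is then

$$\rho=\max_{\Lambda\in\mathcal U}|z(\Lambda)|<\sqrt{p/\epsilon}.$$

The ellipse $\mathcal E_1$ carries the spectrum of the lattice closed into a ring, so $\rho>1$ is the usual condition for convective instability.

The eigenvalues of $M(\omega)=D^{-1}(\mathrm i\omega-J)$, $\omega\in\mathbb R$, lie in $\mathcal U$ and cover its boundary. When $\rho>1$ we assume a single amplification peak.

**(H2)** Among the pairs $(\omega,\Lambda)$ with $\Lambda$ an eigenvalue of $M(\omega)$, only $(\omega_*,\Lambda_*)$ and $(-\omega_*,\bar\Lambda_*)$ have $|z(\Lambda)|=\rho$, and $\omega_*>0$. The eigenvalue $\Lambda_*$ is simple, and its continuation $\mu(\omega)$ satisfies
$$\alpha:=-\partial_\omega^2\log|z(\mu(\omega))|\,\big|_{\omega_*}>0.$$

We write $z_*=z(\Lambda_*)$.

Only the ball $|x_i|\le r$ matters for $\tau$. We therefore replace $F(x)$ by $Jx+Q(x)$, where $Q(x)=F(\tilde x)-J\tilde x$ and $\tilde x$ is the projection of $x$ onto the ball of radius $2r$. For some $K$ independent of $r\le1$,

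$$|Q(x)|\le K\min\{|x|^2,r^2\},\qquad |Q(x)-Q(x')|\le K\min\{|x|+|x'|,\,r\}\,|x-x'|.\tag{3}$$

### A. The deterministic limit

Put $\theta=\epsilon z^2/p$ and $B=(1-z)/(z-\theta)$. With the convention $0^0=1$, define

$$\phi_k(z)=z^{-k}(1+B\theta^{k+1}),\qquad \psi_j(z)=\frac{z^{1-j}(1+B^{-1}\theta^{j-1})}{p(1-\theta)}.$$

The resolvent $R(\Lambda)=(\Lambda-\Delta)^{-1}$ has entries

$$R_{ij}=\frac{z^N\phi_{N-i}\psi_j}{1-\theta^N}\quad(i\ge j),\qquad R_{ij}=(\epsilon/p)^{j-i}R_{ji}\quad(i<j).\tag{4}$$

Indeed, as functions of $i$, the two expressions solve $\Delta f=\Lambda f$ with the reflecting conditions $f_{N+1}=f_N$ and $f_0=f_1$ respectively. Substitution in row $j$ gives 1.

Since $|\theta|<1$, on compact sets that avoid $z=1$ we have

$$|R_{ij}|\le C|z|^{i-j}\quad\text{for all }i,j.\tag{5}$$

The pole at $z=1$, that is $\Lambda=0$, has residue $\pi_j\le(\epsilon/p)^{j-1}$, where $\pi$ is the stationary distribution of $\Delta$.

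Let $\mathcal J=I\otimes J+\Delta\otimes D$, and let $G_{ij}(t)$ be the $m\times m$ blocks of $e^{t\mathcal J}$. On any network, we call weights $v$ *admissible*, with constants $\Gamma,\gamma>0$, if

$$\sum_j|G_{ij}(t)|v_j\le\Gamma e^{-2\gamma t}v_i\qquad(t\ge0).$$

**Lemma 1.** *Assume (H1). If $\rho<a<\sqrt{p/\epsilon}$, then $v_i=a^i$ is admissible, with constants independent of $N$.*

*Proof.* Expanding in powers of $t$ shows that
$$G_{ij}(t)=\frac1{2\pi\mathrm i}\oint R_{ij}(\Lambda)\,e^{t(J+\Lambda D)}d\Lambda,$$
where the contour surrounds the spectrum of $\Delta$. Integrate over $\mathcal E_b$, with $\rho<b<\sqrt{p/\epsilon}$ and $b\ne1$. If $b>1$, add the residue $\pi_je^{tJ}$, and note that $\pi_j\le b^{i-j}$.

The matrices $J+\Lambda D$ are uniformly stable on the contour, so (5) gives $|G_{ij}(t)|\le Ce^{-2\gamma t}b^{i-j}$. Use some $b<a$ for $j\le i$ and some $b>a$ for $j>i$, and sum the two geometric series. ∎

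**Lemma 2.** *On any network, let $v$ be admissible and $\Gamma Kr\le\gamma$. If $\dot u=\mathcal Ju+q$ with $|q_i|\le g_i+Kr|u_i|$, then*

$$\|u(t)\|_v\le\Gamma e^{-\gamma(t-t_0)}\|u(t_0)\|_v+\Gamma\int_{t_0}^te^{-\gamma(t-s)}\|g(s)\|_v\,ds.$$

*For random $u$ and $g$, the same holds with $|u_i|$ and $g_i$ replaced by their conditional expectations.*

*Proof.* Take absolute values, and then expectations if needed, in Duhamel's formula. Apply Gronwall's inequality to $e^{2\gamma t}\|u(t)\|_v$. ∎

For the rest of this section assume (H1), $\rho>1$ and (H2). Fix $\beta$ with

$$\rho<\beta^2<\min\{\rho^2,\sqrt{p/\epsilon}\},\qquad w_i=\beta^{i-N}.$$

This choice is what controls the nonlinearity. Because $\beta<\rho$, linear fluctuations fit under the profile $w$. Because $\beta^2>\rho$, the profile $w^2$ of the quadratic terms is admissible. Nonlinear errors made upstream therefore stay small despite being amplified.

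Let $(J+\Lambda_*D)\mathbf e=\mathrm i\omega_*\mathbf e$, and consider the linear waves

$$Y_i^A(t)=\operatorname{Re}\big[Ae^{\mathrm i\omega_*t}\phi_{N-i}(z_*)\,\mathbf e\big],\qquad A\in\mathbb C.$$

We normalize $\mathbf e$ so that the supremum of $|Y^A_i(t)|$ over $t$ and all $i\le N$ equals $|A|$. These waves satisfy $|Y_i^A|\le C|A|\rho^{i-N}$. They solve the linearized equations, except for a defect $O(|A|\rho^{-N})$ at node 1. We continue them to nonlinear waves by the classical Lyapunov–Perron method.

**Lemma 3.** *Let $r$ be small and $|A|\le2r$. The equation $\dot U=\mathcal JU+Q(Y^A+U)$ has a unique solution $U^A$ bounded on $\mathbb R$, and*

$$\|U^A\|_{w^2}\le C|A|^2,\qquad\|U^A-U^{A'}\|_{w^2}\le Cr|A-A'|.\tag{6}$$

*As $N\to\infty$, $X^A=Y^A+U^A$ converges uniformly in $A$, $t$ and $N-i$. The peak amplitude $\operatorname{pk}(|A|)=\lim_N\sup_t\|X^A(t)\|$ is continuous and satisfies*

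$$\operatorname{pk}(a)=a+O(a^2),\qquad\operatorname{pk}(a')-\operatorname{pk}(a)\ge(a'-a)/2\quad(a<a'\le2r).$$

*Proof.* Duhamel's formula from $-\infty$ is a contraction in the norm $\sup_t\|\cdot\|_{w^2}$, which gives existence and uniqueness. The bounds (6) follow from Lemma 2 with $t_0\to-\infty$. For the first take $g=K|Y^A|^2$. For the second take $g=K(|Y^A+U^A|+|Y^{A'}+U^A|)\,|Y^A-Y^{A'}|$.

Next, add any number of nodes $i\le0$ upstream, and let $U'$ be the solution on the longer lattice. On nodes $1,\dots,N$ it solves the original equation with an extra forcing $pD(U_0'-U_1')=O(\beta^{-2N})$ at node 1. Apply Lemma 2 with $v_i=a_0^{i-N}$, where $\rho<a_0<\beta^2$. This gives $\|U'-U^A\|\le C(a_0/\beta^2)^N$. On the added nodes the wave is $O(\beta^{-N})$, so convergence follows.

By uniqueness, a change in the phase of $A$ is a time shift. Hence the peak depends only on $|A|$. For $|A|=a>0$ and $A'=(a'/a)A$, (6) gives
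$$X^{A'}=(a'/a)X^A+O\big(r(a'-a)\big).$$
Together with $\operatorname{pk}(a)=a+O(a^2)$, this proves the last inequality for small $r$. ∎

We define $A_r=r+O(r^2)$ by $\operatorname{pk}(A_r)=r$. For $|A|=A_r$, the limiting wave is a time-periodic solution of the noiseless equation (2), on the lattice extended indefinitely upstream. It just touches the boundary of the neighbourhood.

To compare trajectories with this wave we use the fading-memory norm
$$[E]=\sup_{s\le0}e^{\gamma s/4}\|E(s)\|_w.$$

**Lemma 4.** *Let $|A|\le2r$, and let $y$ be a continuous path with $d=[y-Y^A]\le1$. Let $x=y+u$, where $\dot u=\mathcal Ju+Q(y+u)$ on $[-T,0]$, with $T\ge1$ and $\|x(-T)\|\le r$. Then*

$$\|x(t)-X^A(t)\|\le Cd+C\beta^{2N}e^{-\gamma T/2}\qquad(-1\le t\le0).$$

*Proof.* Apply Lemma 2 to $u-U^A$, with $v=w^2$ and $g=|Q(y+U^A)-Q(Y^A+U^A)|$. By (3) and (6),
$$\|g(s)\|_{w^2}\le C\big(de^{-\gamma s/4}+d^2e^{-\gamma s/2}\big),$$
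so the integral term is at most $Cd$. The initial difference has $w^2$-norm at most $C\beta^{2N}e^{\gamma T/4}$. Finally, $w\le1$. ∎

### B. The stochastic evolution

Extend the Brownian motions to all real times. Let $\bar y$ be the stationary solution of $d\bar y=\mathcal J\bar y\,dt+\sigma\,dW$, and let $\sigma^2s_i^2$ be the largest eigenvalue of the covariance of $\bar y_i$.

Choose $\mathbf f$ with $\mathbf f^T(J+\Lambda_*D)=\mathrm i\omega_*\mathbf f^T$ and $\mathbf f^TD\mathbf e=1$. Set

$$c_*=\frac{2|\mathbf f|^2}{\sqrt{\pi\alpha}}\sum_{j\ge1}|\psi_j(z_*)|^2,\qquad\kappa_n^2=c_*\sigma^2\frac{\rho^{2n}}{\sqrt n}.$$

With these definitions, (1) reads $V_N/\sigma^2=A_r^2/\kappa_N^2$. The next lemma shows that the amplified noise is a single wave with a random amplitude.

**Lemma 5.** *(a) We have $s_i\le C_0\rho^ii^{-1/4}$ for all $i\le N$. As $n\to\infty$, uniformly in $N\ge n$,*

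$$\mathbb E\,\bar y_n\bar y_n^T=\tfrac12\kappa_n^2\Big\{\big|1+B\theta^{N-n+1}\big|^2_{z=z_*}\operatorname{Re}(\mathbf e\mathbf e^\dagger)+o(1)\Big\}.$$

*(b) There is a circular complex Gaussian variable $\bar A$, linear in the noise, such that*

$$\mathbb E|\bar A|^2=(1+o(1))\kappa_N^2,\qquad\mathbb E\,[\bar y-Y^{\bar A}]^2\le C\kappa_N^2/N.$$

*The error terms are uniform in $\sigma$.*

*Proof.* In the spectral representation,

$$\bar y_i(t)=\sigma\sum_j\int e^{\mathrm i\omega t}\hat G_{ij}(\omega)\,d\hat W_j(\omega),\qquad\hat G_{ij}(\omega)=R_{ij}(M(\omega))D^{-1},$$

where each component of $d\hat W_j$ has intensity $d\omega/2\pi$.

Fix $\rho_0\in(\beta,\rho)$. Choose a closed interval $I\subset(0,\infty)$ around $\omega_*$ on which $\mu(\omega)$ is simple and $z=z(\mu(\omega))$ satisfies
$$\rho_0<|z|\le\rho\,e^{-\alpha(\omega-\omega_*)^2/4}.$$
Let $\Pi(\omega)$ be the spectral projector of $\mu(\omega)$, so that $\Pi(\omega_*)D^{-1}=\mathbf e\mathbf f^T$.

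Leave aside this branch on $I$ and its conjugate on $-I$. By (H2) and compactness, there is $\rho_1\in(\beta,\rho)$ such that all remaining eigenvalues of all the $M(\omega)$ stay uniformly outside $\mathcal E_{\rho_1}$. To bound their contribution to $R_{ij}(M)$, integrate $R_{ij}(\Lambda)(M-\Lambda)^{-1}$, restricted to their spectral subspace, over $\mathcal E_{\rho_1}$ and around $0$. By (5), this contribution is $O(\rho_1^{i-j}/(1+|\omega|))$.

For $j>i$, both $R_{ij}(\mu)$ and the first expression in (4) are $O(\beta^{i-j})$. We may therefore use that expression for all $j$:

$$\hat G_{ij}=\mathbf 1_I\frac{z^N\phi_{N-i}\psi_j}{1-\theta^N}\Pi D^{-1}+(\text{conjugate term on }-I)+\mathcal R_{ij},\qquad\sum_j\int|\mathcal R_{ij}|^2d\omega\le C\rho_1^{2i}.\tag{7}$$

Part (a) follows from (7) by Laplace's method, since $\int_I|z|^{2n}d\omega\sim\rho^{2n}\sqrt{\pi/(\alpha n)}$.

For (b), put
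$$\bar A=2\sigma\sum_{j\le N}\psi_j(z_*)\int_Iz^N\,\mathbf f^Td\hat W_j.$$
The same integral gives its variance. It is circular because $I$ and $-I$ are disjoint.

The wave $Y^{\bar A}$ arises from the main terms of (7) by dropping $\theta^N$ and freezing at $\omega_*$ every factor except $z^N$, including $e^{\mathrm i\omega t}$. On $I$, the functions $\phi_k,\psi_k$ and their $\omega$-derivatives are $O(\rho_0^{-k})$. Also $\int_I(\omega-\omega_*)^2|z|^{2N}d\omega\le C\rho^{2N}N^{-3/2}$. Thus $E=\bar y-Y^{\bar A}$ satisfies

$$\mathbb E|E_i(t)|^2\le C\sigma^2\rho_1^{2i}+C(1+t^2)\rho_0^{2(i-N)}\kappa_N^2/N.$$

Since $\rho_0,\rho_1>\beta$, it follows that $\sum_iw_i^{-2}\mathbb E|E_i(t)|^2\le C(1+t^2)\kappa_N^2/N$.

Now $E$ solves the linear stochastic equation, up to the defect at node 1. By the integral form of that equation, the same bound holds with $|E_i(t)|$ replaced by its supremum over $[t,t+1]$. The additional terms are $O(\sigma^2\beta^{2N})$ from the noise and $O(\kappa_N^2(\beta/\rho)^{2N})$ from the defect, and both are $O(\kappa_N^2/N)$. Summing over unit intervals with the weight $e^{\gamma t/2}$ proves (b). ∎

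We also need a way to force an escape that is valid on any network.

**Lemma 6.** *Consider a network with $\sum_jP_{ij}\le K_1$, a node $n$, and weights $w$ such that $w_n=1$ and $w^2$ is admissible. Suppose that $s_j\le K_1s_nw_j$ whenever $w_j\le1$. If $r$ is small and $\sigma s_n\le r$, then*

$$\mathbb E\tau\le C_r\log(2/w_{\min})\exp\Big\{(1+Cr)\frac{r^2}{2\sigma^2s_n^2}\Big\}.$$

*The bound on $r$ and the constant $C$ depend only on $F,D,\Gamma,\gamma,K_1$. The constant $C_r$ also depends on $r$.*

*Proof.* We have $c\le s_j\le Cw_j^2/w_{\min}^2$. The lower bound holds because $G_{jj}(t)$ is close to the identity for small $t$. The upper bound follows from admissibility.

Let $\sigma s_n\xi$ be the component of $\bar y_n(0)$ along its direction of largest variance. Condition on a value of $\xi$ with $\sigma s_n\xi\in[r_1,2r_1]$, where $r_1\in[r,2r]$ is fixed below. Gaussian regression gives

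$$\mathbb E\big(|\bar y_j(s)|^2\mid\xi\big)\le\sigma^2s_j^2(m+\xi^2)\le Cr^2s_j^2/s_n^2.$$

Hence $g_j=|Q(\bar y_j)|$ satisfies $\mathbb E(g_j\mid\xi)\le Cr^2w_j^2$ at every node. Where $w_j>1$, this uses $|Q|\le Kr^2$.

Start $x$ at time $-T$ anywhere in the neighbourhood, and apply Lemma 2 to $u=x-\bar y$ with $v=w^2$. The initial term is at most $Cre^{-\gamma T}/w_{\min}^2$. For $T=C_r\log(2/w_{\min})$ we obtain
$$\mathbb E\big(|u_n(0)|\mid\xi\big)\le C_2r^2.$$

Take $r_1=r+2C_2r^2$. By Markov's inequality, $|x_n(0)|\ge r$ with conditional probability at least $1/2$. Since $\xi_0=r_1/(\sigma s_n)\ge1$,
$$\mathbb P(\xi_0\le\xi\le2\xi_0)\ge c_re^{-(1+r)\xi_0^2/2}.$$
This bounds below the probability of escape in time $T$, uniformly in the starting point. The Markov property completes the proof. ∎

We can now state the main result.

**Theorem 1.** *Assume (H1), $\rho>1$ and (H2). There is $r_0>0$ with the following property. For every $r\le r_0$ and $\eta\in(0,1)$, there are $N_0,\sigma_0,C$ such that, for all $N\ge N_0$, $\sigma\le\sigma_0$ and $t\ge0$,*

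$$\mathbb P(\tau\le t)\le5(1+t)\,e^{-(1-\eta)V_N/\sigma^2},\tag{8}$$

$$\mathbb E\tau\le C\log(1/\sigma)\,e^{(1+\eta)V_N/\sigma^2}.\tag{9}$$

*Proof.* A centred Gaussian vector $Z$ in a separable Banach space satisfies [15, §3.1]
$$\mathbb P(\|Z\|>d)\le4\exp\big(-d^2/8\,\mathbb E\|Z\|^2\big).$$
By Lemma 5(b),

$$\mathbb P\big([\bar y-Y^{\bar A}]>d\big)\le4e^{-cd^2N/\kappa_N^2}.\tag{10}$$

Below, $\eta'$ is small compared with $\eta$, and $d$ is small compared with $\eta'A_r$.

*Step 1: proof of (8).* Let $y$ be the linear solution started from zero. Extend $x$ and $y$ by zero to negative times. Then $y$ is the conditional expectation of $\bar y$ given the noise increments after time zero.

For an integer $k\ge1$, let $A$ be the same conditional expectation of the amplitude $\bar A$ associated with $\bar y(k+\cdot)$. By Jensen's inequality, $y(k+\cdot)-Y^A$ obeys the moment bound of Lemma 5(b), and hence (10). The covariance of $A$ is dominated by the isotropic covariance of $\bar A$. Therefore
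$$\mathbb P(|A|>a)\le e^{-a^2/\mathbb E|\bar A|^2}.$$

Suppose that $|A|\le(1-\eta')A_r$ and $[y(k+\cdot)-Y^A]\le d$. Apply Lemma 3, and Lemma 4 with $T\to\infty$. For large $N$, throughout $[k-1,k]$,
$$\|x\|\le r-\eta'A_r/2+Cd+o(1)<r.$$
An escape in this window thus has probability at most

$$e^{-(1-\eta')^2A_r^2/\mathbb E|\bar A|^2}+4e^{-cd^2N/\kappa_N^2}\le5e^{-(1-\eta)A_r^2/\kappa_N^2},$$

once $N\ge N_0$. Summing over the windows gives (8).

*Step 2: proof of (9) when $\kappa_N\le\kappa_0$.* The constant $\kappa_0$ is fixed in Step 3. Choose $A_0$ of modulus $(1+\eta')A_r$, with its phase such that the limiting wave peaks at time zero. Consider the event

$$|\bar A-A_0|\le d,\qquad[\bar y-Y^{\bar A}]\le d.$$

On this event, apply Lemmas 3 and 4 with $T=CN$. Every solution that starts in the neighbourhood at time $-T$ satisfies
$$\|x(0)\|\ge r+\eta'A_r/2-Cd-o(1)>r.$$

The first condition in the event has probability at least

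$$\frac{d^2}{\mathbb E|\bar A|^2}\exp\Big\{-\frac{(|A_0|+d)^2}{\mathbb E|\bar A|^2}\Big\}\ge c\,e^{-(1+\eta)A_r^2/\kappa_N^2}.$$

For $N\ge N_0$, the right side of (10) is less than half of this, uniformly in $\kappa_N\le\kappa_0$. The Markov property gives $\mathbb E\tau\le CNe^{(1+\eta)V_N/\sigma^2}$. Finally, $\kappa_N\le\kappa_0$ implies $N\le C\log(1/\sigma)$.

*Step 3: proof of (9) when $\kappa_N>\kappa_0$.* Let $n$ be the largest integer with $C_0\sigma\rho^nn^{-1/4}\le r$. For small $\sigma$, $n$ is large and at most $C\log(1/\sigma)$. Choose $\kappa_0$ so large that $\kappa_N>\kappa_0$ forces $N>n$ and $|B\theta^{N-n+1}|\le1/2$ at $z_*$.

Lemma 5(a) then gives $cr\le\sigma s_n\le r$. It also gives $s_j\le K_1s_n\beta^{j-n}$ for $j\le n$, with $K_1$ independent of $r$. Lemma 6, with the weights $\beta^{j-n}$, yields $\mathbb E\tau\le Cn\le C\log(1/\sigma)$. ∎

Bounds (8) and (9) imply (1). In that regime, adding a node multiplies $\log\mathbb E\tau$ by $\rho^{-2}+o(1)$. This makes the loss of resilience abrupt.

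**Corollary 1 (critical size).** *Under the hypotheses of Theorem 1, let the observation time $T=T(\sigma)$ satisfy $\log\log(1/\sigma)\ll\log T\ll\sigma^{-2}$. Set*

$$N_c=\mathcal L+\frac{\log\mathcal L}{4\log\rho},\qquad\mathcal L=\frac1{2\log\rho}\log\frac{A_r^2}{c_*\sigma^2\log T}.$$

*Fix $\delta>0$ and let $\sigma\to0$. Then $\mathbb P(\tau>T)\to1$ uniformly for $N_0(\delta)\le N\le N_c-\delta$, and $\mathbb P(\tau>T)\to0$ uniformly for $N\ge N_c+\delta$.*

*Proof.* We have $V_{N_c}\sim\sigma^2\log T$. Hence, for small $\sigma$, $V_N/\sigma^2\ge\rho^\delta\log T$ in the first range and $V_N/\sigma^2\le\rho^{-\delta}\log T$ in the second. Choose $\eta$ with $(1-\eta)\rho^\delta>1>(1+\eta)\rho^{-\delta}$. Apply (8) in the first range, and (9) with Markov's inequality in the second. ∎

## III. Two species and the Brusselator

Let $m=2$, and suppose that $J+\lambda D$ is stable for every real $\lambda\le0$. This means that there is no Turing instability on undirected supports, and it implies (H1). Put

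$$a_1=J_{11}+D_1\lambda,\qquad a_2=-J_{22}-D_2\lambda,\qquad q=-J_{12}J_{21}.$$

The assumption reads $a_2>a_1$ and $q>a_1a_2$ for all $\lambda\le0$. At $\Lambda=\lambda+\mathrm i\nu$, the eigenvalues of $J+\Lambda D$ are

$$\tfrac12\Big[a_1-a_2+\mathrm i(D_1+D_2)\nu\pm\sqrt{\big(a_1+a_2-\mathrm i(D_2-D_1)\nu\big)^2-4q}\,\Big].$$

For $k>0$, the inequality $|\operatorname{Re}\sqrt Z|\ge k$ is equivalent to $\operatorname{Re}Z\ge k^2-(\operatorname{Im}Z)^2/4k^2$. We thus recover the criterion of [14] in the form

$$\Lambda\in\mathcal U\iff a_1a_2(D_2-D_1)^2\nu^2\ge(q-a_1a_2)(a_2-a_1)^2\qquad(\lambda\le0).$$

If $D_1=D_2$, or if neither diagonal entry of $J$ is positive, this never holds and $\rho<1$. Otherwise, label the species so that $J_{11}>0$. The criterion becomes $-J_{11}/D_1<\lambda\le0$ and

$$\nu^2\ge\mathcal Y(\lambda):=\frac{(a_2-a_1)^2}{(D_2-D_1)^2}\Big(\frac q{a_1a_2}-1\Big).$$

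**Proposition 1.** *(a) We have $\rho>1$ if and only if $\mathcal Y(\lambda)<(1-2\epsilon)^2[1-(1+\lambda)^2]$ for some $\lambda$ in this interval. For $\epsilon=0$, we then have*

$$\rho^{-2}=\min_\lambda\{(1+\lambda)^2+\mathcal Y(\lambda)\},\tag{11}$$

*and the function being minimized is strictly convex.*

*(b) If $\rho>1$ and $\epsilon\rho^2\le p/14$, then $\mathcal E_\rho$ touches $\mathcal U$ at exactly one conjugate pair of points. Condition (H2) holds unless $D_1a_2=D_2a_1$ at these points.*

*Proof.* The criterion in (a) says that $\mathcal U$ meets the interior of $\mathcal E_1$. Formula (11) follows from $|z|=1/|1+\Lambda|$.

We next show that $\mathcal Y''>-3/2$. The quantity $E=D_1a_2+D_2a_1$ is a positive constant, and

$$\tfrac12(D_2-D_1)^2\mathcal Y''=qE\,(D_1a_1^{-3}+D_2a_2^{-3})-(D_1+D_2)^2.$$

Suppose first that $D_1a_2>D_2a_1$ on the whole interval, so that $t=a_2/a_1>\max\{1,D_2/D_1\}$. By $q>a_1a_2$ and Cauchy–Schwarz, the first term on the right exceeds $(D_1t+D_2/t)^2>(D_1+D_2)^2$. So $\mathcal Y''>0$.

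Otherwise $D_1a_2=D_2a_1$ at some point of the interval, which forces $q>E^2/(4D_1D_2)$. Put $S_\pm=(\sqrt{D_1}\pm\sqrt{D_2})^2$. Hölder's inequality gives
$$E^3(D_1a_1^{-3}+D_2a_2^{-3})\ge D_1D_2S_+^2.$$
The right side of the formula for $\mathcal Y''$ therefore exceeds
$$\tfrac14\big[S_+^2-(S_++S_-)^2\big]>-\tfrac34S_+S_-=-\tfrac34(D_2-D_1)^2.$$
This proves the claim, and with it the convexity in (a).

In (b), the ratio $k$ of the axes of $\mathcal E_\rho$ is at least $13/15$, so $k^2>3/4$. The contact points correspond to the minima of $\mathcal Y(\lambda)+k^2(1+\lambda)^2$, whose second derivative is positive. There is thus one conjugate pair, and the contact is quadratic.

At a contact point, one eigenvalue of $J+\Lambda D$ has real part $a_1-a_2<0$. The other is $\mathrm i\omega_*$, with
$$\omega_*=\nu\,\frac{D_1a_2-D_2a_1}{a_2-a_1}.$$
The $\Lambda$-derivative of $\det(\mathrm i\omega_*-J-\Lambda D)$ has real part $D_2a_1-D_1a_2$. If this is nonzero, then $\omega_*\ne0$ and $\Lambda_*$ is simple. Moreover $\mu(\omega)$ is then a regular parametrization of the boundary of $\mathcal U$, so quadratic contact gives $\alpha>0$. ∎

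For the Brusselator with parameters $b,c$, one has $J_{11}=b-1$, $J_{22}=-c$ and $q=bc$. Part (a) then describes explicitly the region of exponential amplification, which was explored in [1] through the moment equations.

Take the operating point of [1]: $b=2$, $c=2.8$, $D_1=1$, $D_2=10$. The standing assumption holds, since $q=5.6>4.096=\max a_1a_2$. By substitution, the function in (11) takes the values $0.5368$, $0.5246$ and $0.5368$ at $\lambda=-0.5$, $-0.45$ and $-0.4$. Convexity gives

$$0.51<\rho^{-2}<0.53\qquad(\epsilon=0).$$

For $\epsilon=0.01$, the same values give $1<\rho<2$, so part (b) applies again.

The exceptional point is $\lambda=-0.36$, where $\mathcal Y'\approx-0.574$ and $2k^2(1+\lambda)>0.96$. It is therefore not the contact point, and Theorem 1 applies for both values of $\epsilon$. On a long degenerate chain, each additional node roughly takes the square root of the lifetime.

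## IV. Degenerate networks beyond the lattice

The separation between the profiles $w$ and $w^2$ is not specific to a lattice. Wherever it holds, the linear variance predicts the nonlinear barrier up to a relative error $O(r)$. Let $s_*=\max_is_i$ and $V^{\rm lin}=r^2/(2s_*^2)$.

**Theorem 2.** *Consider any network with $\sum_jP_{ij}\le K_1$, where $K_1\ge1$. Suppose there are weights $0<w_i\le1$ such that $w^2$ is admissible, $s_i\le K_1s_*w_i$, and $\sum_jP_{ij}w_j\le K_1w_i$. For small $r$,*

$$\mathbb P(\tau\le t)\le C_rN(1+t)\,e^{-(1-Cr)V^{\rm lin}/\sigma^2}.$$

*If moreover $\sigma s_*\le r$, then*

$$\mathbb E\tau\le C_r\log(2/w_{\min})\,e^{(1+Cr)V^{\rm lin}/\sigma^2}.$$

*The constants depend on the network only through $\Gamma,\gamma,K_1$.*

*Proof.* The second bound is Lemma 6, applied at a node $n$ with $s_n=s_*$ and with the weights $w/w_n$.

For the first bound, let $y$ be the linear solution started from zero. Its integral equation and $s_j\ge c$ give $\mathbb E\sup|y_j|\le C_3\sigma s_*w_j$ on each unit time interval.

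We use the Borell–TIS inequality [16, Thm. 2.1.1]. It states that the supremum of a bounded centred Gaussian process with variances at most $s^2$ exceeds its mean by $\ell$ with probability at most $e^{-\ell^2/2s^2}$. Outside an event of probability $N(1+t)e^{-\ell^2/(2\sigma^2s_*^2)}$, we therefore have
$$|y_j|\le C_3\sigma s_*w_j+\ell s_j/s_*$$
at all nodes up to time $t$.

Choose $\ell=r-C_4r^2-C_3\sigma s_*$. If $\ell\le0$, the claim is trivial for large $C_r$. Otherwise $\|y\|\le r-C_4r^2$ and $\|y\|_w\le K_1r$. Lemma 2 gives $\|x-y\|\le C_5r^2$, and taking $C_4>C_5$ rules out an escape. Finally,
$$\ell^2\ge(1-r)(r-C_4r^2)^2-C_3^2\sigma^2s_*^2/r.\qquad∎$$

On a lattice satisfying (H1) with $\rho<1$, Lemma 1 allows $w\equiv1$. The variances are then bounded, and the barrier is of order $r^2$ at every size. So $\rho=1$ is the boundary between a barrier that persists and one that vanishes exponentially.

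Now call a network *layered* if it has a single source, forming layer 1, and every other node receives total weight one, all of it from the preceding layer. Every tree with unit links directed away from its root is an example. Let $L(i)$ be the layer of node $i$, and let $L$ be the number of layers.

**Corollary 2.** *Suppose that the chain with $\epsilon=0$ satisfies (H1), $\rho>1$ and (H2). For small $r$ and $\sigma$, on every layered network,*

$$\mathbb P(\tau\le t)\le C_rN(1+t)\,e^{-cr^2\sqrt L\rho^{-2L}/\sigma^2},\qquad\mathbb E\tau\le C_r\log(1/\sigma)\,e^{Cr^2\sqrt L\rho^{-2L}/\sigma^2}.$$

*The constants do not depend on the network.*

*Proof.* For $k=L(i)-L(j)\ge0$, expansion of the resolvent gives
$$G_{ij}=(P^k)_{ij}\,G^{\rm chain}_{L(i),L(j)},$$
and the other blocks vanish. The numbers $(P^k)_{ij}$ form a probability vector on each earlier layer. Hence $w_i=\beta^{L(i)-L}$ has an admissible square, with the constants of the chain.

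The covariance at node $i$ is at most that of node $L(i)$ of the chain. It is at least the contribution of the source, which is the term $j=1$ in (7), and $\psi_1=1/(1-z)\ne0$. Thus $s_i$ is comparable to $\rho^{L(i)}L(i)^{-1/4}$, and Theorem 2 applies. If $\sigma s_*\le r$, then $L\le C\log(1/\sigma)$ and we are done. Otherwise apply Lemma 6 in a layer where $cr\le\sigma s_n\le r$, as in Step 3 above. ∎

All layered networks on $N$ nodes have the same Laplacian eigenvalues: $0$ once, and $-1$ with multiplicity $N-1$. Yet the barrier of the star is of order $r^2$, while that of the chain is exponentially small in $N$. The accumulation of eigenvalues emphasized in [1] is therefore not enough to produce amplification. In this class, the depth decides.

Intermediate behaviour also occurs. In a random recursive tree, each new node receives a link from a uniformly chosen earlier node, and $L/\log N\to e$ in probability [17]. Take $N=\lfloor\sigma^{-a}\rfloor$. Corollary 2 gives, in probability,

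$$\log\tau=\sigma^{-2(1-ae\log\rho)+o(1)}\quad\text{if }ae\log\rho<1,$$

and $\tau=O(\log(1/\sigma))$ if $ae\log\rho>1$. The critical size is then $\sigma^{-1/(e\log\rho)+o(1)}$, a power of the noise.

## V. Conclusions

The loss of resilience observed in [1] follows an exact asymptotic law, which holds for the nonlinear equations and uniformly in size and noise. A convectively unstable lattice turns weak white noise into one wave of random amplitude. Escape occurs when that amplitude reaches the deterministic threshold $A_r$. This yields the barrier (1) and locates the critical size to within one node. On layered networks, the depth takes the place of the length.

The lifetime studied here is the exit time from a small, fixed neighbourhood. It bounds from below the time needed to reach any other attractor, but it does not say whether the system settles in one, as it does in some simulations of [1]. We have not treated the borderline case $\rho=1$, the exceptional kinetics that violate (H2), or lattices with random return weights.
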